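\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\Om}{\Omega}
\newcommand{\bu}{\bullet}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HP}{\mathbb HP}
\newcommand{\UU}{\mathcal U}
\newcommand{\hq}{/\!/}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\hPow}{hPow}
\DeclareMathOperator{\hfib}{hfib}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Sp}{Sp}

\title{Homotopy Normality from Finitely Many Levels\\ of the Bar Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

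\begin{document}
\maketitle

\begin{abstract}
A loop map $N\to G$ is homotopy normal if $BN\to BG$ is the inclusion of a homotopy fiber. Prezma characterized these maps by a loop space structure on the entire bar construction $\Br_\bu(G,N)$.

We show that finitely many levels suffice when $G\hq N$ has no homotopy above some degree $n$, and we determine how many. If $BN$ is $r$-connected and $n\le (m+1)(r+1)-2$, Prezma's condition need only hold in levels $\le m$. If one also remembers the loop structure of $N$, the range grows to $n\le (m+1)(r+2)-4$, and these levels then determine the whole space of normal structures. Both ranges are optimal for all $m$ and $r$. When there is no bound $n$, normality up to every finite level implies normality if $G\hq N$ has finite homotopy groups. This implication fails for simply connected rational spaces of finite type.
\end{abstract}

\section{Introduction}

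A crossed module structure on a map of discrete groups $N\to G$ is a short list of data and axioms, all visible in levels $\le2$ of the bar construction $\Br_\bu(G,N)=\{G\times N^j\}_{j\ge0}$. For loop spaces the corresponding list is infinite. This paper determines how much of it is needed.

Throughout, $f:X\to Y$ is a pointed map of connected spaces, and
$$N=\Om X,\qquad G=\Om Y,\qquad Q=G\hq N=\hfib(f).$$

\begin{defn}[\cite{FS,Pr}]
A \emph{normal structure} on $\Om f$ is a pointed map $Y\to W$ to a connected space, together with a pointed equivalence over $Y$ between $X$ and its homotopy fiber. We write $\Nor(f)$ for the space of normal structures. The map $\Om f$ is \emph{homotopy normal} if $\Nor(f)\neq\emptyset$.
\end{defn}

In a simplicial loop space $\Gamma_\bu$, the loop space $\Gamma_0$ acts on all levels through the degeneracies. Our starting point is the following generalization of a theorem of Farjoun and Segev \cite{FS}.

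\begin{thm}[Prezma {\cite[Theorem A]{Pr}}]\label{prezma}
The map $\Om f$ is homotopy normal if and only if $\Br_\bu(G,N)$ is equivalent, as a simplicial $G$-space, to a simplicial loop space $\Gamma_\bu$ with $\Gamma_0\simeq G$ as loop spaces.
\end{thm}

An \emph{$m$-simplicial} object is a diagram indexed by $\Delta_{\le m}^{op}$. There are two natural ways to cut the condition of theorem \ref{prezma} off at level $m$.

\begin{defn}\label{levels}
Let $1\le m\le\infty$.
\begin{enumerate}[(a)]
\item The map $\Om f$ is \emph{weakly normal up to level $m$} if $\Br_{\le m}(G,N)$ is equivalent, as an $m$-simplicial $G$-space, to an $m$-simplicial loop space $\Gamma$ with $\Gamma_0\simeq G$ as loop spaces.
\item A \emph{level $m$ structure} on $\Om f$ is an $m$-simplicial loop space $\Gamma$ whose Segal maps
$$\Gamma_j\to\Gamma_1\times_{\Gamma_0}\cdots\times_{\Gamma_0}\Gamma_1\qquad(2\le j\le m)$$
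are equivalences, together with an equivalence of loop maps between $\Om f$ and $d_0:\hfib(d_1:\Gamma_1\to\Gamma_0)\to\Gamma_0$. These structures form a space $\Nor_m(f)$. If it is non-empty, $\Om f$ is \emph{normal up to level $m$}.
\end{enumerate}
\end{defn}

\begin{remarks}
\begin{enumerate}[(a)]
\item The second condition implies the first, by proposition \ref{bar}. The first sees the multiplication of $N$ only through products of at most $m$ factors, while the second retains $N$ as a loop space.
\item For $G=*$, a level $m$ structure is the simplicial counterpart of an $A_m$-structure on $X$ in the sense of Stasheff \cite{St}.
\end{enumerate}
\end{remarks}

\begin{example}\label{one}
After delooping, a level $1$ structure is a fibration over $Y$ with a section, and a fiberwise pointed map from it to $Y\times Y\to Y$ which is $f$ on the fiber. In other words, it is an action of $G$ on the loop space $N$, with a refinement of $\Om f$ to a loop map which is equivariant for the conjugation action on $G$.
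\end{example}

\begin{example}
For discrete groups, the level $1$ structures are the precrossed module structures. Level $2$ adds the Peiffer identity.
\end{example}

\subsection*{Main results}

A space is \emph{$n$-truncated} if its homotopy groups vanish above degree $n$. In \S\ref{secbar} and \S\ref{secmain} we prove the following finite form of theorem \ref{prezma}. Neither $N$ nor $G$ is assumed to be truncated, and there are no nilpotence or finiteness assumptions.

\begin{thma}
Let $m\ge1$ and $n,r\ge0$. Suppose that $X$ is $r$-connected and that $G\hq N$ is $n$-truncated.
\begin{enumerate}[\upshape(a)]
\item If $n\le(m+1)(r+1)-2$, then $\Om f$ is homotopy normal if and only if it is weakly normal up to level $m$.
\item If $n\le(m+1)(r+2)-4$, then $\Nor(f)\simeq\Nor_m(f)$. In particular, $\Om f$ is homotopy normal if and only if it is normal up to level $m$.
\item If $G\hq N$ is $s$-connected with $s\ge r$, and $n\le m(s+2)+r-2$, then $\Om f$ is homotopy normal if and only if it is normal up to level $m$.
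\end{enumerate}
\end{thma}

Thus, with no connectivity assumption, Prezma's condition can be stopped at level $n+1$, and a normal structure is the same as a structure of level $\lceil n/2\rceil+1$. For discrete groups $n=1$, and we recover the description by crossed modules in \cite{FS}. If $n\le 2r$, a normal structure is just an action as in example \ref{one}.

In \S\ref{secsharp} we show that these numbers cannot be improved.

\begin{thmb}
For all $m\ge1$ and $r\ge0$ there are maps $f$ of each of the following kinds, with $X$ $r$-connected, $G\hq N$ $n$-truncated, and $\Om f$ not homotopy normal.
\begin{enumerate}[\upshape(a)]
\item $n=(m+1)(r+1)-1$, and $\Om f$ is weakly normal up to level $m$.
\item $n=(m+1)(r+2)-3$, and $\Om f$ is normal up to level $m$.
\item $G\hq N$ is $s$-connected, $n=m(s+2)+(m+1)e-2$, and $\Om f$ is normal up to level $m$. Here $e>r$ and $s\ge(m+1)e$ are any even integers.
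\end{enumerate}
\end{thmb}

So the ranges in theorem A(a) and (b) are optimal, as is the coefficient of $s$ in (c). We do not determine the best constant term in (c).

By theorem B, no single finite level detects normality for all maps. One may still hope that a map which is normal up to every finite level is normal. We answer this question in \S\ref{secinfty}.

\begin{thmc}
\begin{enumerate}[\upshape(a)]
\item Suppose that $\pi_i(G\hq N)$ is finite for all $i\ge0$, or that $G\hq N$ is connected and its homotopy groups are finitely generated modules over the $p$-adic integers. If $\Om f$ is weakly normal up to every finite level, it is homotopy normal.
\item There is a map $f:S^7_\QQ\to Y$, with $Y$ a simply connected rational space of finite type, such that $\Om f$ is normal up to every finite level but is not homotopy normal.
\end{enumerate}
\end{thmc}

The example in (b) has no rational counterpart with $G=*$, since a connected rational $H$-space of finite type is a loop space. In it $N=K(\QQ,6)$, so the truncation hypothesis on $G\hq N$ cannot be moved to $N$.

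We mention the closest related work. For $G=*$, the range in theorem A(b) is that of the classical obstruction theory for $A_m$-structures \cite{St}; see \cite{Bl} for $m=2$. Coherence of algebras in truncated $\infty$-categories is treated in \cite[\S4.1]{HA} and by Barkan \cite{Ba}, where $n$-truncated mapping spaces lead to arity $n+3$. Criteria for a fibration to be principal in terms of an action of its fiber were studied by Meyer \cite{Me}, Nowlan \cite{No} and Hoo \cite{Ho}, and our deduction of theorem A(c) from (b) is in that tradition. Beardsley and Fox \cite{BF} develop homotopy normality in $\infty$-topoi and describe it monadically. Constantin \cite{Co} treats normality for Eilenberg--Mac Lane subgroups of $n$-groups. Tsutaya's $N_k(\ell)$-maps \cite{Ts} form a different hierarchy, whose last stage is weaker than homotopy normality.

\section{Preliminaries}

Diagrams, limits, colimits and fibers are taken in the $\infty$-category of spaces \cite{HTT}. Loop spaces are equivalent to pointed connected spaces. A diagram of loop spaces indexed by an ordinary category can be represented by a strict diagram of simplicial groups \cite[4.2.4.4]{HTT}. We identify $G$-spaces, and the homotopy actions of \cite[\S5]{Pr}, with spaces over $BG$. The $n$-th Postnikov section is written $\tau_n$. For Sullivan models, semi-free modules and the Eilenberg--Moore theorem we refer to \cite{FHT}.

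A space is $(-1)$-connected if it is non-empty, $(-1)$-truncated if it is empty or contractible, and $d$-truncated for $d\le-2$ if it is contractible. A map is $d$-truncated if all its fibers are. Such maps are closed under composition and limits, and a section of one is $(d-1)$-truncated. We use two more standard facts.

\begin{enumerate}[(F1)]
\item The \emph{fiberwise join} of maps $Z_1,\dots,Z_k\to H$ is the colimit of the punctured cube of their fiber products. Its fibers over $H$ are the joins of the fibers. The join of an $a$-connected and a $b$-connected space is $(a+b+2)$-connected.
\item Let $L\to M\to H$ be maps such that $L\to H$ has $c$-connected fibers and $M\to H$ is $t$-truncated. Then the space of sections of $M\to H$ under $L$ is $(t-c-2)$-truncated. This is obstruction theory; see also \cite[Lemma 8.6.1]{UF}.
\end{enumerate}

Following \cite{Pr}, we write $\hPow_\bu(Y\to W)$ for the homotopy power, or \v Cech nerve, of a map. Its level $j$ is the fiber product of $j+1$ copies of $Y$ over $W$. By \cite[\S4]{Pr}, $\Br_\bu(G,N)\simeq\hPow_\bu(G\to Q)$. When the map $Y\to W$ is understood, we put
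$$W_m=\operatorname{colim}\,\hPow_{\le m}(Y\to W).$$
This gives a factorization $Y\to W_m\to W$, which commutes with base change in $W$.

\begin{lem}\label{join}
The space $W_m$ is the fiberwise join of $m+1$ copies of $Y\to W$. A product of $m+1$ cohomology classes of $W$, each vanishing on $Y$, vanishes on $W_m$.
\end{lem}

\begin{proof}
By \cite[1.2.4.17]{HA}, a colimit over $\Delta_{\le m}^{op}$ can be computed over the non-empty subsets of $[m]$. This is the first statement. The second is the argument of \v Svarc \cite{Sv}: the fiberwise join is covered by $m+1$ open sets, on each of which the map to $W$ factors through $Y$.
\end{proof}

Finally, the normality of $\Om f$ depends only on the unpointed space $X$ over $Y$. Indeed, $\Om W$ acts on $\hfib(Y\to W)$ over $Y$, and this action can be used to correct base points.

\section{The truncated bar construction}\label{secbar}

We call an $m$-simplicial object \emph{Segal} if its Segal maps are equivalences. The next proposition uses the familiar formula for the nerve of a crossed module (cf.\ \cite{FS}).

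\begin{prop}\label{bar}
Let $\Gamma$ be a Segal $m$-simplicial loop space, and let $N'\to\Gamma_0$ be the restriction of $d_0$ to $N'=\hfib(d_1:\Gamma_1\to\Gamma_0)$. Then $\Gamma\simeq\Br_{\le m}(\Gamma_0,N')$ as $m$-simplicial $\Gamma_0$-spaces.
\end{prop}

\begin{proof}
Represent $\Gamma$ by a strict diagram of simplicial groups. Being surjective, $d_1$ is a fibration, so we can take $N'=\ker d_1$. Let $\sigma_0:\Gamma_0\to\Gamma_j$ be the degeneracy. For $1\le i\le j$, let $\sigma_i:\Gamma_1\to\Gamma_j$ be induced by the surjection $[j]\to[1]$ which separates $i-1$ from $i$. Define
$$\Phi_j(g,a_1,\dots,a_j)=\sigma_0(g)\,\sigma_1(a_1)\cdots\sigma_j(a_j).$$
For $a\in N'$ we have $d_0\sigma_1(a)=\sigma_0(d_0a)$ and $d_j\sigma_j(a)=1$. For $0<i<j$ we have $d_i\sigma_i=d_i\sigma_{i+1}=\sigma_i$. In all other cases, faces and degeneracies only renumber the $\sigma_i$. Hence $\Phi$ is an equivariant $m$-simplicial map. It is an isomorphism in levels $0$ and $1$, and both sides are Segal, so it is an equivalence.
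\end{proof}

It is often convenient to deloop and work with $E=B\Gamma$. The map $d_1:E_1\to E_0$ has a section, so its fiber is connected. Hence the spaces $E_1\times_{E_0}\cdots\times_{E_0}E_1$ are connected, and $E$ is Segal if and only if $\Gamma$ is. Moreover, a base point of the diagram $E$ is the same as a base point of $E_0$.

A level $m$ structure is therefore a Segal $m$-simplicial space $E$ with $E_0=Y$, together with a pointed identification of $d_0:\hfib(d_1)\to Y$ with $f$. For such an $E$,
\begin{equation}\label{fibers}
\hfib(E_1\to Y\times Y)\simeq Q,\qquad \hfib(s_0:Y\to E_1)\simeq N.
\end{equation}

\begin{prop}\label{infinite}
Taking homotopy powers gives an equivalence
$$\Nor(f)\simeq\Nor_\infty(f)=\lim_m\Nor_m(f).$$
\end{prop}

\begin{proof}
Let $E\in\Nor_\infty(f)$. Since $E_1$ is connected, every morphism of the Segal space $E$ lies in the component of an identity and is thus invertible. So $E$ is a groupoid object \cite[\S1.1]{Lu}. The functor $\hPow_\bu$ is an equivalence from $\pi_0$-surjective maps $Y\to W$ to groupoid objects \cite[6.1.0.6, \S6.2.3]{HTT}. Under it, the fiber of $d_1:Y\times_WY\to Y$ corresponds, as a space over $Y$, to the fiber of $Y\to W$.
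\end{proof}

\section{A finite characterization of normality}\label{secmain}

We extend a structure one level at a time. The first fiber in \eqref{fibers} will control the matching object, and the second will control the latching object.

For an $m$-simplicial space $E$ and a simplicial set $K$, let $E(K)$ be the space of maps from $K_{\le m}$ to $E$. This functor takes pushouts along inclusions to pullbacks. Let $\Sp^j\subset\Delta^j$ be the union of the edges $\{i-1,i\}$, so that the Segal map is $E_j\to E(\Sp^j)$.

\begin{lem}\label{matching}
Let $E\in\Nor_m(f)$ and suppose that $Q$ is $n$-truncated. For $2\le j\le m+1$, the map $E(\partial\Delta^j)\to E(\Sp^j)$ is $(n-j+2)$-truncated.
\end{lem}

\begin{proof}
We first show by induction on $j$ that $E(\Lambda^j_1)\to E(\Sp^j)$ is an equivalence. The Segal condition in level $j-1$ gives this with $\Lambda^j_1$ replaced by $\Delta^{\{0,1\}}\cup\Delta^{\{1,\dots,j\}}$. The remaining simplices of $\Lambda^j_1$ come in pairs $\{0\}\cup S$, $\{0,1\}\cup S$, with $\emptyset\ne S\subsetneq\{2,\dots,j\}$. Attach these pairs in order of size. Each attachment is a pushout of some $\Lambda^i_1\subset\Delta^i$ with $i<j$. By induction and the Segal condition, $E$ takes it to an equivalence.

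Now $\partial\Delta^j=\Lambda^j_1\cup_{\partial\Delta^{j-1}}\Delta^{j-1}$, so the map in the lemma is a pullback of $E_{j-1}\to E(\partial\Delta^{j-1})$. For $j=2$, this last map is $n$-truncated by \eqref{fibers}. For $j>2$, the Segal condition makes it a section of $E(\partial\Delta^{j-1})\to E(\Sp^{j-1})$, which is $(n-j+3)$-truncated by induction.
\end{proof}

\begin{lem}\label{latching}
Let $k\ge2$ and $E\in\Nor_{k-1}(f)$, and let $L_kE$ be the $k$-th latching object. The fibers of $L_kE\to E(\Sp^k)$ are equivalent to the join of $k$ copies of $N$.
\end{lem}

\begin{proof}
A surjection out of $[k]$ is determined by the set $T\subset\{1,\dots,k\}$ of edges of $\Sp^k$ which it does not collapse. Thus $L_kE$ is the colimit of the spaces $E_{|T|}$ over the proper subsets $T$.

Let $\Sp_T\cong\Sp^{|T|}$ be the quotient of $\Sp^k$ in which each edge outside $T$ is collapsed. The Segal maps $E_{|T|}\to E(\Sp_T)$ are natural in the proper subset $T$, and they are equivalences. Collapsing an edge is a pushout of $\Delta^1\to\Delta^0$ along an inclusion. It follows, by pasting pullback squares, that all square faces of the cube $T\mapsto E(\Sp_T)$ are pullbacks, and that its $k$ edges ending at $E(\Sp^k)$ are pullbacks of $s_0:E_0\to E_1$. Hence $L_kE$ is the fiberwise join of $k$ maps with fiber $N$.
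\end{proof}

The following is a more precise form of theorem A(b).

\begin{thm}\label{main}
If $X$ is $r$-connected and $Q$ is $n$-truncated, then the map $\Nor(f)\to\Nor_m(f)$ is $\bigl(n+2-(m+1)(r+2)\bigr)$-truncated. In particular, it is an equivalence for $n\le(m+1)(r+2)-4$, and an inclusion of components for $n=(m+1)(r+2)-3$.
\end{thm}

\begin{proof}
Let $k>m$ and $E\in\Nor_{k-1}(f)$. By \cite[A.2.9.14--16]{HTT}, the space of extensions of $E$ to a $k$-simplicial space is the space of factorizations
$$L_kE\to E_k\to E(\partial\Delta^k)$$
of the canonical map from the latching to the matching object. Such an extension is Segal exactly when $E_k\to E(\Sp^k)$ is an equivalence. The identification with $f$ involves only levels $0$ and $1$. So the fiber of $\Nor_k(f)\to\Nor_{k-1}(f)$ over $E$ is the space of sections of $E(\partial\Delta^k)\to E(\Sp^k)$ under $L_kE$.

By lemma \ref{matching}, we may take $t=n-k+2$ in (F2). Since $N$ is $(r-1)$-connected, lemma \ref{latching} and (F1) allow $c=k(r+1)-2$. Hence the fiber is $(n+2-k(r+2))$-truncated. Now compose these maps for $k>m$, pass to the limit, and apply proposition \ref{infinite}.
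\end{proof}

In the remaining two parts of theorem A, necessity follows from propositions \ref{bar} and \ref{infinite}. We prove sufficiency.

\begin{proof}[Proof of theorem A(a)]
Let $\Gamma$ be as in definition \ref{levels}(a). It is Segal because the bar construction is. It is therefore a level $m$ structure on some loop map $\Om f':N'\to G$, where $f':X'\to Y$. Put $Q'=\hfib(f')$. Proposition \ref{bar} gives an equivalence of $m$-simplicial $G$-spaces
\begin{equation}\label{two}
\hPow_{\le m}(G\to Q)\simeq\hPow_{\le m}(G\to Q').
\end{equation}
Comparing the fibers of $d_1$ in level $1$ shows that $N'\simeq N$ as spaces, so $X'$ is $r$-connected. The fibers of $(d_1,d_0)$ are the path spaces of $Q$ and of $Q'$, so $Q'$ is $n$-truncated. Since $m\ge1$, we have
$$n\le(m+1)(r+1)-2\le(m+1)(r+2)-4,$$
and $\Om f'$ is homotopy normal by theorem \ref{main}.

Taking colimits in \eqref{two} gives an equivalence of $G$-spaces $Q_m\simeq Q'_m$. By lemma \ref{join}, the fibers of $Q_m\to Q$ are joins of $m+1$ copies of $N$, so they are $n$-connected. The same holds for $Q'$. Hence
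$$Q\simeq\tau_nQ_m\simeq\tau_nQ'_m\simeq Q'$$
as $G$-spaces. Thus $X\simeq X'$ over $Y$, and $\Om f$ is homotopy normal.
\end{proof}

\begin{proof}[Proof of theorem A(c)]
Note that $Y$ is $r$-connected. Let $E\in\Nor_m(f)$, and let $A_j$ be the fiber of the vertex map $E_j\to Y^{j+1}$. Then $A$ is a level $m$ structure for the map $Q\to*$. Since $n\le(m+1)(s+2)-4$, theorem \ref{main} gives a connected space $W$ with $\Om W\simeq Q$ and $A\simeq\hPow_{\le m}(*\to W)$.

For $j\le m-1$, let $D_j$ be the fiber of the map $E_{j+1}\to Y^{j+1}$ given by all vertices but the last. The last face and the last vertex define a map of $(m-1)$-simplicial spaces $D_j\to A_j\times Y$. In level $0$ this map is $f$. Over the base point of $Y$ it is $A_{j+1}\to A_j$, the base change of $*\to W$ along $A_j\to W$. Since $Y$ is connected, all its naturality squares are pullbacks.

By descent \cite[\S6.1.3]{HTT}, the colimit is a fibration over $W_{m-1}\times Y$ with fiber $Q$. It restricts to $f$ over $*\times Y$, and to the pullback of the path fibration of $W$ over $W_{m-1}\times*$. Together with that path fibration, it is classified by a map
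$$(W_{m-1}\times Y)\cup_{W_{m-1}}W\longrightarrow B\mathrm{Aut}(Q).$$
The target is $(n+1)$-truncated. The source maps to $W\times Y$, and the fiber is the join of $G$ and $m$ copies of $Q$. This join is $(m(s+2)+r-1)$-connected, hence $(n+1)$-connected. By (F2), our fibration extends to a fibration $T\to W\times Y$.

The fiber of $T\to Y$ is the path space of $W$, so $T\simeq Y$. The fiber of $T\to W$ is $X$, which maps to $Y$ by $f$. So $Y\simeq T\to W$ gives a normal structure.
\end{proof}

\section{Optimality of the ranges}\label{secsharp}

\subsection{Weak normality}

\begin{proof}[Proof of theorem B(a)]
Let $K=K((\ZZ/2)^{m+1},r+1)$, with fundamental classes $x_0,\dots,x_m$, and let $n=(m+1)(r+1)-1$. Take $Y=*$, and let $X=Q$ be the fiber of
$$x_0\cdots x_m:K\to K(\ZZ/2,n+1).$$
If $(m,r)=(1,0)$, then $\pi_1X$ is non-abelian. Otherwise $n>r+1$ and the $k$-invariant of $X$ is not primitive. In both cases $X$ is not a loop space, so $\Om X\to*$ is not homotopy normal.

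For a pointed space $Z$ write $C(Z)=\hPow_{\le m}(*\to Z)$. This functor preserves pullbacks, and $C(X)=\Br_{\le m}(*,\Om X)$. The colimit cone from $C(K)$ to $K_m$ defines a section $\sigma$ of $C(K_m)\to C(K)$. Therefore $C(X)$ is the pullback along $\sigma$ of
$$C(X\times_KK_m)\to C(K_m).$$
In particular, it depends only on the restriction of the fibration $X\to K$ to $K_m$. By lemma \ref{join} this restriction is trivial. Hence $C(X)\simeq C(K\times K(\ZZ/2,n))$, which is an $m$-simplicial loop space.
\end{proof}

\subsection{Normality up to a given level}

Our other examples come from the following construction.

\begin{lem}\label{twist}
Let $X\to Y_0\to W$ be a fibration sequence of connected spaces. Let $Y\to Y_0$ be a pointed map with connected fiber $F$, which is pulled back along $Y_0\to W_m$ from a map $T\to W_m$. Then $X\to Y_0$ has a lift $f:X\to Y$ such that $\Om f$ is normal up to level $m$. There is a map $\hfib(f)\to\Om W$ whose fibers are $\Om F$.
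\end{lem}

\begin{proof}
Put $E_j=\hPow_j(Y_0\to W)\times_{W_m}T$ for $j\le m$. Then $E_0=Y$, and all naturality squares of $E\to\hPow_{\le m}(Y_0\to W)$ are pullbacks. So $E$ is Segal and $d_1:E_1\to Y$ has fiber $X$. Let $f$ be the restriction of $d_0$ to this fiber. The last statement comes from the fibration sequence $\hfib(f)\to\Om W\to F$ of the composite $X\to Y\to Y_0$.
\end{proof}

\begin{proof}[Proof of theorem B(b)]
Put $n=(m+1)(r+2)-3$, so that $n\ge r+1$. Cohomology has coefficients in $\ZZ/2$. Let $K=K(\ZZ/2,r+2)$, with fundamental class $\iota$, and let $X=\Om K$. Let $Z=K_m$, formed from $*\to K$, and let $J$ be the fiber of $Z\to K$. By lemma \ref{join}, $J$ is the join of $m+1$ copies of $X$. It is $(n+1)$-connected, and $H^{n+2}(J)$ has a single non-zero element $\kappa$.

The non-zero class $\iota^{m+1}\in H^{n+3}(K)$ vanishes on $Z$. By the Serre exact sequence it is the transgression of $\kappa$. So $\kappa$ does not extend to $Z$.

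On the other hand, $\kappa$ extends to the space $Z_m$ formed from $J\to Z$. Indeed, base change gives $Z_m=Z\times_KZ$, and $J\to Z_m$ is the inclusion of the fiber of the second projection. This projection has a section, the diagonal, so in this fibration $\kappa$ transgresses to zero.

We now make the base aspherical, in order to exclude all other normal structures. By \cite{KT}, there are a discrete group $\Pi$ and a map $W=B\Pi\to Z$ with acyclic fiber. Put $Y_0=J\times_ZW$, so that $X\to Y_0\to W$ is a fibration sequence. Both $W\to Z$ and $Y_0\to J$ are cohomology isomorphisms. Thus $\kappa\in H^{n+2}(Y_0)$ extends to $W_m$, but not to $W$.

Let $Y$ be the fiber of $\kappa:Y_0\to K(\ZZ/2,n+2)$. Lemma \ref{twist} gives $f:X\to Y$ such that $\Om f$ is normal up to level $m$, and each component of $\hfib(f)$ is a $K(\ZZ/2,n)$.

Suppose that $Y\to W'$ is a normal structure. We have $\tau_nY=Y_0$, and $f$ is injective on homotopy groups. The long exact sequence then gives $\pi_1W'=\Pi$ and $\pi_{n+1}W'\cong\pi_{n+1}Y=\ZZ/2$, and the other homotopy groups of $W'$ vanish. The map $Y_0\to\tau_nW'=B\Pi$ is determined by its effect on $\pi_1$, so it is our map $Y_0\to W$. By naturality of $k$-invariants, $\kappa$ is the pullback of the $k$-invariant of $W'$. This is a contradiction.
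\end{proof}

\subsection{Highly connected quotients}

\begin{proof}[Proof of theorem B(c)]
Put $q=s+2$, so that $q>(m+1)e$ and $n+2=mq+(m+1)e$. Cohomology is now rational. Let
$$Y_0=K(\QQ,q)\times K(\QQ,e),\qquad W=K(\QQ,q)\times K(\QQ,q+e),$$
with Sullivan models $A=\QQ[x,c]$ and $R=\QQ[u,v]$, the generators being listed in the order of the factors. Define $\pi:Y_0\to W$ by $u\mapsto x$ and $v\mapsto xc$. Its fiber $X$ has homotopy only in degrees $e$ and $q+e-1$. The ring $R$ is zero in odd degrees, and in degrees strictly between $m(q+e)$ and $(m+1)q$. So
\begin{equation}\label{gap}
H^{n+2}(W)=H^{n+3}(W)=0.
\end{equation}

We claim that $\kappa=x^mc^{m+1}\in H^{n+2}(Y_0)$ extends to $W_m$. The cochains of the pair $(W,Y_0)$ are modelled by the $R$-module $I=R\oplus A[-1]$, with $d(\rho,a)=(0,\pi^*\rho)$. Let $p:I\to R$ be the projection. By lemma \ref{join} and the Eilenberg--Moore theorem, the cochains of $(W,W_m)$ are the total fiber of the cube of derived tensor powers of $R\to A$. This is the derived tensor power $I^{\otimes_R(m+1)}$, and restriction to $(W,Y_0)$ is $1\otimes p^{\otimes m}$.

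Put $\alpha=(v,0)$ and $\gamma=(0,c)$. Then $\alpha$ is even, $\gamma$ is odd, $d\alpha=u\gamma$ and $d\gamma=0$. In the tensor power of the semi-free module on $\alpha$ and $\gamma$, the element
$$\omega=\sum_{i=0}^m\alpha^{\otimes i}\otimes\gamma\otimes\alpha^{\otimes(m-i)}$$
is a cocycle: each term of $d\omega$ contains two factors $\gamma$, and occurs twice with opposite signs. Since $p(\gamma)=0$, the restriction of $\omega$ is $v^m\gamma=(0,\kappa)$, the coboundary of $\kappa$. By \eqref{gap}, the coboundary maps $H^{n+2}(W_m)\to H^{n+3}(W,W_m)$ and $H^{n+2}(Y_0)\to H^{n+3}(W,Y_0)$ are isomorphisms. The claim follows.

Let $Y$ be the fiber of $\kappa:Y_0\to K(\QQ,n+2)$. Lemma \ref{twist} gives $f:X\to Y$ such that $\Om f$ is normal up to level $m$. The non-zero homotopy groups of $\hfib(f)$ are copies of $\QQ$ in degrees $q-1<q+e-1<n$.

If $Y\to W'$ were a normal structure, then $\tau_nW'$ would have homotopy groups $\QQ$ in the even degrees $q$ and $q+e$ only, so it would be equivalent to $W$. Also $\pi_{n+1}Y\to\pi_{n+1}W'$ would be an isomorphism. So the $k$-invariant $\kappa\ne0$ of $Y$ would come from $H^{n+2}(\tau_nW')$, which is zero by \eqref{gap}.
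\end{proof}

\section{Quotients which are not truncated}\label{secinfty}

In this section the data given for different levels are not assumed to be compatible with one another.

\subsection{A compactness argument}

\begin{proof}[Proof of theorem C(a)]
Fix a non-principal ultrafilter $\UU$ on the positive integers. The ultraproduct of a sequence of spaces $Z^{(m)}$ is the filtered colimit of the products $\prod_{m\in S}Z^{(m)}$ over $S\in\UU$. It commutes with finite limits and with homotopy groups. We write $Z^\UU$ for the ultraproduct of a constant sequence.

For each $m$ choose $\Gamma^{(m)}$ as in definition \ref{levels}(a), and extend it to a simplicial loop space by taking its coskeleton. There is a map of simplicial $G$-spaces $\Br_\bu(G,N)\to\Gamma^{(m)}_\bu$ which is an equivalence in levels $\le m$. The ultraproduct of these maps is a $G^\UU$-equivariant equivalence from $\Br_\bu(G^\UU,N^\UU)$ to a simplicial loop space. By theorem \ref{prezma}, there is a fibration sequence $X^\UU\to Y^\UU\to W$ with $W$ connected and $\Om W\simeq Q^\UU$.

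If all $\pi_iQ$ are finite, then $Q\to Q^\UU$ is an equivalence. So $X$ is the fiber of the composite $Y\to Y^\UU\to W$.

In the second case, $W$ is simply connected. Multiplication by $p$ on $\pi_iQ$ has finite kernel and cokernel, and these are unchanged by the ultrapower. So $\pi_iQ\to(\pi_iQ)^\UU$ is injective with uniquely $p$-divisible cokernel. By the formula for the homotopy groups of a $p$-completion \cite[VI.5.1]{BK}, the composite $Q\to\Om W\to\Om(W^\wedge_p)$ is an equivalence. So $X$ is the fiber of $Y\to W^\wedge_p$.
\end{proof}

\subsection{A rational counterexample}

In low degrees, a normal structure on our map will involve the choice of a linear form $\ell$ in two variables. For each line of such forms we add an obstruction which excludes that line, but which is invisible in low levels. As there are only countably many lines, all choices can be excluded.

Let $R=\QQ[u,v_1,v_2]$, with $|u|=4$ and $|v_1|=|v_2|=2$. For a linear form $\ell$ in $v_1,v_2$, define commutative differential graded algebras
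$$T^\ell=R\otimes\Lambda(b),\quad |b|=9,\quad db=u^2\ell,\qquad\quad T^\ell_m=T^\ell/(u^{2m+2}).$$
The algebra $T_0=T_0^\ell$ does not depend on $\ell$. It is a model of
$$Y_0=(S^4\times\mathbb CP^\infty\times\mathbb CP^\infty\times S^9)_\QQ .$$

Let $W^\ell$ be the realization of $T^\ell$. Pulling back the rationalization of $S^7\to\HP^1\to\HP^\infty$ along $u$ gives a fibration sequence $S^7_\QQ\to Y_0\to W^\ell$, whose first map is the Hopf map. The fibration $\HP^1\to\HP^\infty$ is the sphere bundle of two copies of the tautological bundle. So its $(m+1)$-fold fiberwise join is $\HP^{2m+1}\to\HP^\infty$, and the quotient map $T^\ell_m\to T_0$ is a model of $Y_0\to W^\ell_m$.

List the non-zero linear forms, up to scalars, as $\ell_4,\ell_5,\dots$. Fix $k\ge4$, and choose a linear form $t=t_k$ independent of $\ell_k$. Let $V_k$ be the graded vector space with the following basis:
\begin{itemize}
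\item $y_1,\dots,y_k$ of degree $3k^2$;
\item $w_1,\dots,w_k$ of degree $3k^2+3$;
\item $z$ of degree $3k^2+4k$;
\item for each of these elements $a$, an element $\epsilon a$ of degree $|a|+1$.
\end{itemize}
All degrees in $V_k$ are smaller than those in $V_{k+1}$. Put $y_{k+1}=0$, and define an $R$-linear operator $\delta$ of degree $1$ on $R\otimes V_k$ by
$$\delta y_i=0,\qquad \delta w_i=uy_i-t^2y_{i+1},\qquad \delta z=\sum_{i=1}^ku^{k-i}t^{2i-1}w_i,$$
$$\delta(\epsilon a)=\ell_ka-\epsilon\,\delta a.$$
Define $R$-linear operators $\theta$ and $\eta$ by $\theta z=y_1$ and $\theta(\epsilon z)=\eta z=\epsilon y_1$, all other values on the basis being zero. Every composite of two of these operators is zero, and
\begin{equation}\label{rel}
\delta^2=u^kt\,\theta,\qquad\delta\theta=\theta\delta,\qquad\delta\eta+\eta\delta=\ell_k\theta.
\end{equation}

In particular $\delta^2=0$ modulo $u^2$, so $M=\bigoplus_k(T_0\otimes V_k,\delta)$ is a minimal semi-free $T_0$-module. Let $Y$ be the rational space modelled by the square-zero extension $T_0\oplus M$. It is simply connected and of finite type. The fiber of $Y\to Y_0$ is $47$-connected, so the Hopf map lifts, uniquely up to homotopy, to a map $f:S^7_\QQ\to Y$. The next two propositions prove theorem C(b).

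\begin{prop}
The map $\Om f$ is normal up to every finite level.
\end{prop}

\begin{proof}
Given $m$, choose $\ell$ linearly independent of each $\ell_k$ with $k<2m+2$. We define a differential $D$ on each $T^\ell_m\otimes V_k$ by giving it on $V_k$. For $k\ge2m+2$ take $D=\delta$, whose square is zero modulo $u^{2m+2}$. For $k<2m+2$, write $t=\alpha\ell+\beta\ell_k$ with $\alpha,\beta\in\QQ$, and take
$$D=\delta-\beta u^k\eta-\alpha\,b\,u^{k-2}\theta.$$
By \eqref{rel} and the Leibniz rule, $D^2=u^k(t-\beta\ell_k-\alpha\ell)\theta=0$.

In both cases $D\equiv\delta$ modulo $u^2$, because $k\ge4$. We have thus constructed a semi-free $T^\ell_m$-module $M'$ whose base change to $T_0$ is $M$. So $T_0\oplus M$ is the derived base change of the algebra $T^\ell_m\oplus M'$. Hence $Y\to Y_0$ is pulled back from a space over $W^\ell_m$, and lemma \ref{twist} applies.
\end{proof}

\begin{prop}
The map $\Om f$ is not homotopy normal.
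\end{prop}

\begin{proof}
Suppose that $Y\to W'$ is a normal structure. Since $f$ is an isomorphism on $\pi_7$, we have $\pi_7W'=0$ and $\pi_iW'\cong\pi_iY$ for $i\neq7$. Hence $Y\simeq Y_0\times_{\tau_9W'}W'$.

The minimal model of $\tau_9W'$ has generators in degrees $2,2,4,9$. We choose them to map to $v_1,v_2,u,b\in T_0$ and give them the same names. Then $db\in R$ has degree $10$ and vanishes in $T_0$. So this model is $T^\ell$ for some $\ell$, possibly zero, and it maps to $T_0$ by the quotient map.

Let $P$ be a minimal semi-free $T^\ell$-module modelling the cochains of $W'$. The Eilenberg--Moore theorem and the uniqueness of minimal models give an isomorphism of differential $T_0$-modules
$$P/u^2P\cong T_0\oplus M.$$
Lift the given basis of the right side to a basis of $P$. By minimality, the differential of a basis element involves only basis elements of smaller degree.

Choose $k$ with $\ell\in\QQ\ell_k$. Then $(b,\ell_k)$ is a differential ideal of $T^\ell$, with quotient $\QQ[u,t]$, where $t=t_k$. Reduce $P$ modulo this ideal, and divide by the submodule generated by the basis elements of degree less than $3k^2$. The result is a free $\QQ[u,t]$-module with a differential $d$, which agrees with $\delta$ on $V_k$ modulo $u^2$.

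On the elements $y_i,\epsilon y_i,w_i,\epsilon w_i$, the coefficients of $d$ have degree at most $5<|u^2|$. So on these elements $d$ is exactly $\delta$, with $\ell_k=0$. It kills the $y_i$ and $\epsilon y_i$. It is injective on the submodule generated by the $w_i$ and $\epsilon w_i$, since its matrix there is triangular with diagonal entries $\pm u$.

Now $dz$ is a combination of these four kinds of elements. Its coefficient on $w_k$ is congruent to $t^{2k-1}$ modulo $u^2$, and so is not zero. Therefore $d^2z\ne0$, a contradiction.
\end{proof}

\section{Higher normality}

Let $X$ and $Y$ be $(k-1)$-connected. In \cite[\S7]{Pr}, the map $\Om^kf$ is called \emph{$k$-homotopy normal} if $f$ is a principal fibration. Theorem A gives a finite criterion for this as well.

\begin{cor}
Let $k,m\ge1$ and $c,n\ge0$. Suppose that $\Om^kX$ is $(c-1)$-connected, that $\Om^kY\hq\Om^kX$ is $n$-truncated, and that
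$$n\le(m+1)(c+k+1)-k-3.$$
Then $\Om^kf$ is $k$-homotopy normal if and only if there is a Segal $m$-simplicial $k$-fold loop space $\Gamma$ such that $d_0:\hfib(d_1)\to\Gamma_0$ is equivalent to $\Om^kf$ as a $k$-fold loop map. The space of such data is equivalent to $\Nor(f)$.
\end{cor}

\begin{proof}
For $E\in\Nor_m(f)$, each $E_j$ is an iterated fibration over $Y$ with fibers $X$, and so is $(k-1)$-connected. Hence $\Om^k$ identifies $\Nor_m(f)$ with the space of data in the statement. The space $X$ is $(c+k-1)$-connected. Since $\Om^kY\hq\Om^kX\simeq\Om^{k-1}Q$, the space $Q$ is $(n+k-1)$-truncated. Now apply theorem \ref{main}.
\end{proof}

\begin{thebibliography}{FHT}
\bibitem[Ba]{Ba} S. Barkan, \emph{Arity approximation of $\infty$-operads}, arXiv:2207.07200.
\bibitem[BF]{BF} J. Beardsley and L. Fox, \emph{Higher groups and higher normality}, arXiv:2407.21210.
\bibitem[Bl]{Bl} D. Blanc, \emph{CW simplicial resolutions of spaces, with an application to loop spaces}, arXiv:math/9912184.
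\bibitem[BK]{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.
\bibitem[Co]{Co} V. Constantin, \emph{Higher covering spaces in an $\infty$-topos}, arXiv:2607.14773.
\bibitem[FS]{FS} E. D. Farjoun and Y. Segev, \emph{Crossed modules as homotopy normal maps}, Topology Appl. 157 (2010).
\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Springer, 2001.
\bibitem[Ho]{Ho} C. S. Hoo, \emph{Principal and induced fibrations}, Pacific J. Math. 67 (1976).
\bibitem[KT]{KT} D. M. Kan and W. P. Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology 15 (1976).
\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.
\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem[Lu]{Lu} J. Lurie, \emph{$(\infty,2)$-categories and the Goodwillie calculus I}, arXiv:0905.0462.
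\bibitem[Me]{Me} J.-P. Meyer, \emph{Principal fibrations}, Trans. Amer. Math. Soc. 107 (1963).
\bibitem[No]{No} R. A. Nowlan, \emph{$A_n$-actions on fibre spaces}, Indiana Univ. Math. J. 21 (1971/72).
\bibitem[Pr]{Pr} M. Prezma (Prasma), \emph{Homotopy normal maps}, Algebr. Geom. Topol. 12 (2012).
\bibitem[St]{St} J. D. Stasheff, \emph{Homotopy associativity of $H$-spaces I, II}, Trans. Amer. Math. Soc. 108 (1963).
\bibitem[Sv]{Sv} A. S. \v Svarc, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) 55 (1966).
\bibitem[Ts]{Ts} M. Tsutaya, \emph{Higher homotopy normalities in topological groups}, arXiv:2111.15096.
\bibitem[UF]{UF} The Univalent Foundations Program, \emph{Homotopy type theory}, Institute for Advanced Study, 2013.
\end{thebibliography}

\end{document}
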